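# The brick-finite blocks of type A Hecke algebras in quantum characteristic two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, in every characteristic, which blocks of the Hecke algebra $\mathcal H_n(-1)$ have finitely many bricks. Together with work of Ariki, Lyle and Speyer, this classifies the τ-tilting finite blocks of all type A Hecke algebras and all symmetric groups.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p\ge0$. A *brick* is a module $M$ with $\operatorname{End}M=k$. We call a finite-dimensional algebra *finite* if it has finitely many bricks up to isomorphism, and *infinite* otherwise. This property is also called Schurian-finiteness, and it is equivalent to τ-tilting finiteness [DIJ].

**Previous results.** Erdmann and Nakano [EN] found the representation type of the blocks of type A Hecke algebras. In quantum characteristic $e\ge3$, Ariki, Lyle and Speyer [ALS] proved that a block is finite exactly when its weight is at most 1. Speyer [Sp] strengthened this to strict wildness in almost all cases, again for $e\ge3$.

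For $e=2$, the introduction of [ALS] records that blocks of weight at most 2 are finite when $p\ne2$, as is $k\mathfrak S_4$ when $p=2$. It leaves open the wild blocks, which are those of weight at least 3.

**New result.** For $e=2$ the Hecke algebra $\mathcal H_n$ has quadratic relation $(T_i+1)^2=0$. It equals $k\mathfrak S_n$ when $p=2$. Let $B(c,w)$ be the block with core $\rho_c=(c,c-1,\dots,1)$ and weight $w$.

**Theorem.** *The block $B(c,w)$ is finite if and only if one of the following holds:*

1. $w\le2$;
2. $w=3$, *and* $p\ne3$ *or* $c\le1$;
3. $w=4$, $c\ge2$ *and* $p\notin\{2,3\}$.

The finite cases with $p=2$ follow quickly from known results (§6.1). The theorem has two immediate consequences.

* In characteristic 2, $k\mathfrak S_n$ is τ-tilting finite if and only if $n\le7$. Hiramae and Kozakai [HK] conjectured that $kG$ is τ-tilting finite exactly when the $p$-hyperfocal subgroup of $G$ is cyclic, dihedral, semidihedral or generalised quaternion. With [ALS], this proves their conjecture for all symmetric groups.
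* Blocks of equal weight are derived equivalent [CR]. So for every $p\ne2$, finiteness is not a derived invariant of Hecke algebra blocks. Aihara [Ai] found this phenomenon earlier for trivial extension algebras.

**Method.** Parts of our argument resemble the strategy that Hemmer, Kujawa and Nakano [HKN] used for Schur superalgebras. They compute endomorphism algebras of a few induced modules in small blocks and apply Gabriel's theorem to the separated quiver. They then pass to higher degrees by tensoring with a one-dimensional representation, which here becomes adding a column.

A brick uses only part of the separated quiver, as Adachi [Ad] observed for algebras with radical square zero. This lets us prove that certain wild blocks are finite.

Sections 4 and 5 prove the "only if" part of the theorem. Sections 6 and 7 prove the "if" part.

## 2. Bricks

We replace algebras by their basic algebras. We write $e_j$ for the idempotent at a vertex $j$, and $\langle e\rangle$ for the ideal generated by $e$. The notation $a|b,c$ lists Loewy layers from the top.

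Our blocks have a duality fixing the simple modules. Their quivers are therefore doubles of graphs, possibly with loops, and we speak of *edges*.

**(B1)** Quotients of finite algebras are finite. A block whose graph contains a 4-cycle, or a vertex with four other neighbours, is infinite [ALS, 2.11–2.12].

**(B2)** Nilpotent central elements kill every brick (cf. [EJR]). No simple module lies in both the top and the socle of a non-simple brick. Hence, if all paths of length two through a vertex $j$ kill a brick, then so do all arrows into $j$ or all arrows out of $j$. We then call $j$ a *node*.

**(B3)** An algebra whose bricks have bounded dimension is finite [ST].

**(B4)** A map of projectives $\varphi:Q\to P$ is *presilting* if $(a,b)\mapsto a\varphi-\varphi b$ maps $\operatorname{End}P\oplus\operatorname{End}Q$ onto $\operatorname{Hom}(Q,P)$. Such a complex is determined up to homotopy by its class $[P]-[Q]$. In minimal form, $P$ and $Q$ have no common summand. The following are equivalent [AIR, DIJ]:

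* the algebra is finite;
* it has finitely many indecomposable presilting complexes;
* finitely many cones, each spanned by the summands of a presilting complex, cover $K_0(\mathrm{proj})\otimes\mathbb R$.

In that case every class in $K_0(\mathrm{proj})$ is the class of a presilting complex.

**Lemma 2.1.** *Let the quiver of $\Gamma$ be contained in the double of a triangle $u,u',t$ with two pendant edges $l\,$–$\,u$ and $l'\,$–$\,u'$. Suppose that all paths of length two inside the triangle vanish, as do*
$$u\to l\to u,\qquad u'\to l'\to u',\qquad u\to u'\to l',\qquad l'\to u'\to u.$$
*Then $\Gamma$ is finite.*

*Proof.* Let $M$ be a non-simple brick. The vertices $t,l,l'$ are nodes, so each is a source or a sink for $M$. If $u\to u'$ acts nontrivially, the simple $u'$ lies in the socle. If $u'\to u$ does, it lies in the top. So at least one of these arrows kills $M$.

Let $M_u^-\subseteq M_u$ be the sum of the images of the triangle arrows into $u$. The triangle arrows out of $u$ kill it. We choose decompositions $M_u=M_u^+\oplus M_u^-$ and $M_l=M_l^+\oplus M_l^-$ preserved by the single map $g$ between $M_l$ and $M_u$, as follows.

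* If $g:M_l\to M_u$, take $M_l^-=g^{-1}M_u^-$ and $M_u^+\supseteq gM_l^+$.
* If $g:M_u\to M_l$, take $M_l^-=gM_u^-$ and $M_u^+\subseteq g^{-1}M_l^+$.

Do the same at $u'$ and $l'$. Then $M$ comes from an indecomposable representation of a quiver with vertices $t,u^\pm,u'^\pm,l^\pm,l'^\pm$.

In every case this quiver has type $E_7\sqcup A_2$. For example, suppose $t$ is a sink and $u'\to u$ kills $M$. One component is the chain $l'^+,u'^+,t,u^+,u'^-,l'^-$ with $l^+$ attached to $u^+$. The other is $u^-\,$–$\,l^-$. Gabriel's theorem finishes the proof. ∎

## 3. Hecke algebras

The Specht modules are $S^\lambda$. The simple modules $D^\mu$ and their projective covers $P(\mu)$ are indexed by strict partitions. We use the following known facts.

**(H1) Gradings** [BK1, BK2, HM]. The blocks are graded cellular algebras. Put $G(\mu)=\sum_\lambda d_{\lambda\mu}(v)\lambda$, where the $d_{\lambda\mu}$ are the graded decomposition numbers. Then
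$$\dim_v\operatorname{Hom}(P(\mu),P(\nu))=\sum_\lambda d_{\lambda\mu}d_{\lambda\nu}.$$

Suppose $p=0$, or $w\le4$ and $p>w$ (results of Richards and Fayers; see [ALS, §2]). Then $G(\mu)$ is the canonical basis vector of [LLT], computed with the Fock space operators $f_0,f_1$. The basic algebra is then positively graded with semisimple degree-zero part. So $d_{\lambda\mu}=v$, with $\lambda$ strict, gives an edge $\lambda\,$–$\,\mu$.

For $p=0$, removing a common first row or column does not change $d_{\lambda\mu}$ [CMT].

**(H2) Induction and restriction** [CR, §§5–7]. Let $E_i,F_i$ be $i$-restriction and $i$-induction. In the KLR generators, put $z^i=\sum_r\sum_{\mathbf i:\,i_r=i}y_re(\mathbf i)$. This is a central element of degree 2. For a block $A$ write $\bar A=A/(z^0,z^1)$, which has the same bricks as $A$. Let $i\equiv c\pmod2$.

* **(a)** If $K$ is a $B(c,w)$-module with $E_iK=0$, then $\operatorname{End}(F_iK)=\bigoplus_{j=0}^{c}y^j\operatorname{End}K$. Here $y=z^i-F_i(z^i)$, and $z^{1-i}$ acts as $F_i(z^{1-i})$. The dual statement holds for $E_iK'$ when $K'$ is a $B(c+1,w)$-module with $F_iK'=0$.
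* **(b)** The functor $F_i^{(c+1)}$ is an equivalence from the $B(c,w)$-modules killed by $E_i$ to the $B(c+1,w)$-modules killed by $F_i$. Its inverse is $E_i^{(c+1)}$. If $\mu$ has at most $c+1$ parts, then $E_i$ kills $D^{\rho_c+2\mu}$, and this module is sent to $D^{\rho_{c+1}+2\mu}$.
* **(c)** If $L$ is simple and $F_i^{(m)}L\neq0$, then its top and socle are simple and isomorphic.

**(H3) RoCK blocks** [EK1, EK2]. For $c\ge w-1$, the block $B(c,w)$ is graded Morita equivalent to the Turner double $\mathcal D=\mathcal D(w)$, which is defined over $\mathbb Z$. We halve its degrees and put $V=k^w$. Then $\mathcal D$ is generated by
$$\mathcal D_0=\operatorname{End}_{\mathfrak S_w}(V^{\otimes w})\quad\text{and the bimodule}\quad\mathcal D_1\cong\operatorname{End}_{\mathfrak S_{w-1}}(V^{\otimes w}).$$
Its simple modules are the simple modules $L(\lambda)$ of the Schur algebra $\mathcal D_0$. We write $\Delta(\lambda)$ for the Weyl modules.

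The corner of $\mathcal D$ at the weight $(1^w)$ is
$$R(w)=k[x_1,\dots,x_w]/(x_1^2,\dots,x_w^2)\rtimes\mathfrak S_w .$$
It is Morita equivalent to $\mathcal D$ if $p=0$ or $p>w$. The element $\zeta=\sum x_j$ comes from a central element $\zeta\in\mathcal D_1$.

For $p=0$, the formula of [LM] gives, in terms of Littlewood–Richardson coefficients,
$$\dim_v\operatorname{Hom}(P(\rho_c+2\mu),P(\rho_c+2\nu))=\sum_{\alpha,\beta}v^{2|\beta|}c^\mu_{\alpha\beta}c^\nu_{\alpha\beta}.\tag{1}$$

We need three further lemmas. Let $\kappa_i(\lambda)$ be the sum of those contents of $\lambda$ that are congruent to $i$ modulo 2.

**Lemma 3.1.** *Let $p\ne2$. There is an $\mathcal H_n$-module $N^\lambda$, free over $k[t]/(t^2)$, with $N^\lambda/tN^\lambda=S^\lambda$, on which $z^i$ acts as $-\kappa_i(\lambda)t$.*

*Proof.* Take the Specht module over $k[t]/(t^2)$ with parameter $q=-(1+t)$. The elements $(1-t/2)T_j$ satisfy the relations of $\mathcal H_n$. They give the same Jucys–Murphy elements $X_{r+1}=q^{-1}T_rX_rT_r$.

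By [BK1], $z^i=\sum_rf(X_r)$. Here $f$ is a polynomial agreeing to high order with $1-(-1)^iX$ at $X=(-1)^i$, and with $0$ at $X=-(-1)^i$. Symmetric polynomials in the $X_r$ act by evaluation at the values $q^{\text{content}}$, which gives the claim. ∎

The next lemma uses the standard lifting of silting complexes (see e.g. [Ei]).

**Lemma 3.2.** *If $B(c,w)$ is infinite over algebraically closed fields of characteristic 0, then it is infinite in every characteristic.*

*Proof.* Lift the block to the Witt ring of $k$, with $q=-1$. A presilting map lifts to a map of projectives. The lift is presilting by Nakayama's lemma, and it stays so over the algebraic closure of the fraction field.

The induced map on $K_0(\mathrm{proj})\otimes\mathbb R$ is bijective, since the adjustment matrix is unitriangular. So a finite covering by cones in characteristic $p$ gives one in characteristic 0. Apply (B4). ∎

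For a simple module $S$, let $P_S$ be its projective cover. Let $\bar P_S$ be the largest quotient of $P_S$ that contains $S$ only once.

**Lemma 3.3.** *Let $w\in\{3,4\}$, $A=B(w-2,w)$ and $A'=B(w-1,w)$.*

1. *The equivalence (H2b) omits exactly one simple $S$ of $A$ and one simple $S'$ of $A'$. Moreover $\bar Ae_S=\bar P_S$.*
2. *It sends $\operatorname{rad}\bar P_S$ to $(\operatorname{rad}\bar P_{S'})^*$.*
3. *If $p=0$ or $p>w$, then $S'$ is a one-dimensional $R(w)$-module. Otherwise $S'=L(w)$.*

*Proof.* (1) Drop the subscript $i\equiv w$. The functor $E$ maps $A$-modules to the simple block $B(w,0)$, with simple module $K$. By (H2a), $\operatorname{End}(FK)=k[y]/(y^{w+1})$ with $y=z^i$. So $FK=P_S$ is indecomposable, $S$ is the only simple not killed by $E$, and $\bar Ae_S=P_S/yP_S=\bar P_S$. Dually, $P_{S'}=EF^{(w+1)}K=F^{(w)}K$ has endomorphism ring $k[y]/(y^{w+1})$.

(2) Let $Y=F^{(w-1)}S$. It is a quotient of a sum of copies of $P_{S'}$, so by (H2c) its top and socle are $S'$. Since $E^{(w-1)}F^{(w)}K\cong(FK)^{\oplus w}$, adjunction gives $[Y:S']=w$. Hence $Y\cong yP_{S'}$, and $\Omega Y\cong\ker y\cong(\bar P_{S'})^*$.

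Let $N$ be killed by $E$ and put $N'=F^{(w-1)}N$. There are natural isomorphisms
$$\operatorname{Hom}(\operatorname{rad}\bar P_S,N)\cong\operatorname{Ext}^1_A(S,N)\cong\operatorname{Ext}^1_{A'}(Y,N')\cong\operatorname{Hom}((\operatorname{rad}\bar P_{S'})^*,N').$$
The middle one is adjunction. The outer ones hold because $N$ and $N'$ do not contain $S$ and $S'$. Apply Yoneda's lemma.

(3) Suppose $p=0$ or $p>w$. The projective $R(w)$-module induced from a simple $\mathfrak S_w$-module $U$ has endomorphism ring of dimension
$$\sum_{j=0}^w\dim\operatorname{End}_{\mathfrak S_j\times\mathfrak S_{w-j}}U.$$
This is at least $w+1$, with equality only if $\dim U=1$.

For $0<p\le w$, the $\mathcal D$-projective cover of $L(\lambda)$ lifts to a sum of such modules in characteristic 0. There is one summand for each Weyl factor of its $\mathcal D_0$-projective cover. So the $\mathcal D_0$-projective cover of $S'$ is $\Delta(w)$ or $\Delta(1^w)$. The latter is not projective when $p\le w$. ∎

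## 4. Blocks that are infinite in every characteristic

We show that $B(c,w)$ is infinite if $w\ge5$, or if $w=4$ and $c\le1$. By Lemma 3.2 we may assume $p=0$.

### 4.1. The case $w\ge5$, $c\ge2$

By (1), a RoCK block has no elements of degree 1. Its elements of degree 2 therefore give edges between all $\mu,\nu$ that differ by moving one box. So
$$(w-1,1),\quad(w-2,2),\quad(w-3,2,1),\quad(w-2,1,1)$$
form a 4-cycle. These partitions have at most three parts, so (H2b) transports the cycle to every $c\ge2$.

### 4.2. The case $w\ge5$, $c\le1$

These are the principal blocks of $\mathcal H_n$ for $n\ge10$. For even $m$ we have $d_{(m-1,1),(m)}=v$. We claim also that
$$d_{(m-2,3,1),(m,2)}=v\qquad(m\ge6\text{ even}).\tag{2}$$

Work modulo partitions with more than three rows. The remaining partitions with core $(2,1)$ have the form $\rho_2+2\mu$. In each of their columns all hook lengths have the same parity, so their Specht modules are simple [JM]. Thus $G(m-2,1)\equiv(m-2,1)$. Applying $f_1f_0^{(2)}$ gives
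$$G(m,2)\equiv(m,2)+v(m,1,1)+v(m-1,3)+v(m-2,3,1)+v^2(m-2,2,2),$$
which proves (2).

Row and column removal now give the following subgraphs.

* For even $n\ge10$: the 4-cycle $(n-2,2),(n-3,3),(n-4,4),(n-4,3,1)$.
* For odd $n\ge13$: the cycle for $n-3$, with a column of length three added.
* For $n=11$: the vertex $(7,3,1)$, with neighbours $(8,2,1),(7,4),(6,4,1),(5,4,2)$.

### 4.3. The block $B(1,4)$

From now on we omit commas in partitions. Applying $f_0^{(2)}$ to
$$G(61)=(61)+v(41^3)+v^2(21^5),\qquad G(43)=(43)+v(41^3)+v^2(2^31),$$
and applying $f_1$ to $G(521)=(521)+v(321^3)$, gives

$$\begin{aligned}
G(72)={}&(72)+v[(711)+(5211)]+v^2[(621)+(51^4)+(321^4)]+O(v^3),\\
G(54)={}&(54)+v[(531)+(5211)]+O(v^2),\\
G(621)={}&(621)+v[(531)+(421^3)]+O(v^2).
\end{aligned}$$

So $(531)$ is joined to $(54)$ and to $(621)$. Since also $d_{(72),(9)}=0$, no element of degree 1 starts or ends at $(72)$. The elements of degree 2 from $(72)$ to $(621)$ and to $(54)$ are therefore arrows. This gives a 4-cycle.

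### 4.4. The block $B(0,4)$

The canonical basis vectors we need are

$$\begin{aligned}
G(71)={}&(71)+v[(62)+(51^3)]+v^2[(611)+(4211)+(31^5)]+O(v^3),\\
G(62)={}&(62)+v[(611)+(53)+(431)+(4211)]\\&+v^2[(51^3)+(422)+(3311)+(41^4)]+O(v^3),\\
G(431)={}&(431)+v(422)+v^2[(4211)+(332)]+O(v^3).
\end{aligned}$$

No strict partition occurs in the omitted terms. Put $P=P(71)\oplus P(431)$ and $Q=P(62)$. By (H1),
$$\dim_v(\operatorname{End}P\oplus\operatorname{End}Q)=3+7v^2+\cdots,\qquad\dim_v\operatorname{Hom}(Q,P)=2v+5v^3+\cdots.$$

Suppose the block is finite. By (B4) some $\varphi:Q\to P$ is presilting. Let $\varphi_1$ be its part of degree 1, and put $\Phi(a,b)=a\varphi_1-\varphi_1b$.

Then $\Phi$ maps degree 0 onto degree 1, so its kernel in degree 0 is spanned by $(1,1)$. This pair also commutes with $\varphi$. Hence $\Phi$ maps degree 2 onto degree 3, and its kernel in degree 2 has dimension $7-5=2$.

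That kernel contains $(\varphi_1h,h\varphi_1)$ for every $h\in\operatorname{Hom}(P,Q)_1$. These pairs form a two-dimensional space. Indeed, both components of $\varphi_1$ are nonzero, and so are the composites of degree-one maps
$$P(71)\to P(62)\to P(71),\qquad P(62)\to P(431)\to P(62),$$
which are cellular basis elements for the cells $(62)$ and $(431)$.

The kernel also contains $(z,z)$, where $z=z^0+z^1$. By Lemma 3.1, $z$ acts on $\operatorname{Hom}(P,N^{(71)})$ as $-20t\ne0$, while $\operatorname{Hom}(Q,N^{(71)})=0$. So $z|_P$ does not factor through $Q$. The kernel thus has dimension at least 3, a contradiction.

## 5. Further infinite blocks in characteristics 2 and 3

### 5.1. The case $w=4$, $c\ge2$

By Lemma 3.3 it suffices to find a 4-cycle for $\mathcal D(4)$ that avoids $L(4)$.

**Let $p=2$.** The Weyl modules $\Delta(211)=L(211)|L(1^4)$ and $\Delta(22)=L(22)|L(211)$ give two edges. As polynomial functors, $L(31)=\Lambda^2\otimes I^{(1)}$, $L(22)=(\Lambda^2)^{(1)}$ and $L(1^4)=\Lambda^4$. The sum–diagonal adjunction [FFSS] gives the other two edges:
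$$\operatorname{Ext}^1(L(31),L(1^4))\cong\operatorname{Ext}^1(I^{(1)},\Lambda^2)\ne0,\qquad\operatorname{Ext}^1(L(31),L(22))\cong\operatorname{Ext}^1(\Lambda^2,I^{(1)})\ne0.$$

**Let $p=3$.** Let $K$ be a polynomial module of degree 3. Let $L$ be a simple submodule of $K\otimes V$ that lies in no $K'\otimes V$ with $K'$ a proper submodule of $K$. Then $\mathcal D_1\otimes_{\mathcal D_0}L\to K\otimes V$ is onto. So $\operatorname{Ext}^1_{\mathcal D}(L,L')\ne0$ for every simple quotient $L'$ of $K\otimes V$.

We have $\Delta(21)=L(21)|L(1^3)$ and
$$\begin{gathered}L(1^3)\otimes V=L(211)\oplus L(1^4),\qquad L(21)\otimes V=L(31)\oplus L(22),\\\Delta(21)\otimes V=L(31)\oplus L(211)\oplus\Delta(22).\end{gathered}$$
These give the edges $(1^4)$–$(211)$, $(31)$–$(22)$ and $(31)$–$(211)$. The module $\Delta(22)=L(22)|L(1^4)$ closes the cycle.

### 5.2. The case $w=3$, $c\ge2$, $p=3$

Write $0,2,1$ for $L(3),L(21),L(1^3)$. The projective $\mathcal D_0$-modules are
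$$\Delta(3)=0|2,\qquad S^2V\otimes V=2|0,1|2,\qquad\Lambda^2V\otimes V=1|2|1.$$
Therefore
$$\mathcal D_1=\operatorname{End}_k(S^2V\otimes V)\oplus\operatorname{End}_k(\Lambda^2V\otimes V)\cong\bigoplus_{j=1,2}\mathcal D_0e_j\otimes e_j\mathcal D_0.$$
So $\mathcal D$ is obtained from $\mathcal D_0$ by adding loops $\ell_1,\ell_2$ at the vertices $1,2$, with no relations in degree one.

For $a\in k$, place $k,k^2,k$ at the vertices $0,2,1$. Let $\ell_2(\xi_1,\xi_2)=(0,\xi_1)$. Let the arrow $0\to2$ send $1$ to $(1,0)$, and let $1\to2$ send $1$ to $(1,a)$. All other arrows act as zero. This defines a module $M_a$ over $\mathcal D/\mathcal D_{\ge2}$.

An endomorphism of $k^2$ that commutes with $\ell_2$ and preserves $k(1,0)$ is a scalar. So the $M_a$ are pairwise non-isomorphic bricks.

For later use we record that
$$\bar P_0=0|2|2|1\quad\text{is uniserial.}\tag{3}$$
Indeed, $\mathcal De_0$ is $0|2$ in degree zero. In degree one it is $2|0,1|2$, generated by $\ell_2$ applied to the previous factor $2$. Factoring out $\zeta$ leaves $2|1$ in degree one. Since $R(3)_2=\zeta R(3)_1$, paths of degree two between vertices in $\{1,2\}$ are multiples of $\zeta$. So nothing survives in higher degrees.

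## 6. Finite blocks

The case $w\le2$, $p\ne2$ is known [ALS, §1].

### 6.1. The case $p=2$, $w\le3$

We use the normal subgroup argument of Koshio and Kozakai (see [HK, §2]). Let $b=B(c,w)\cap k\mathfrak A_n$, where $n\ge2$. Its blocks have trivial, Klein four or dihedral defect groups, so $b$ is finite [EJR].

Let $X$ be an indecomposable presilting complex over $B(c,w)$. Choose a presilting complex $T$ over $b$ with class $[\operatorname{Res}X]$. It is determined by its class, so it is $\mathfrak S_n$-stable.

Hence $\operatorname{Ind}T$ is presilting. It has class $2[X]$, so $\operatorname{Ind}T\cong X\oplus X$. Thus $X$ is a summand of the induction of one of finitely many indecomposable complexes.

### 6.2. RoCK blocks of weights 3 and 4, with $p\notin\{2,3\}$

The algebra $R(3)/(\zeta)$ has radical square zero. Its graph is triv–std–sgn, with a loop at std. Every vertex is a node, so its bricks are representations of $A_3$-quivers. Hence $R(3)$ is finite. Also $\bar P_{\rm sgn}=\mathrm{sgn}|\mathrm{std}$.

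For $R(4)$, write $1,\dots,5$ for the representations $(4),(31),(22),(211),(1^4)$ of $\mathfrak S_4$. Modulo $\zeta$ we have $x_ix_j=x_lx_m$ whenever $\{i,j,l,m\}=\{1,2,3,4\}$, and cubic monomials vanish. The projective $R(4)/(\zeta)$-modules are therefore
$$1|2|3,\quad\ 2|1,2,3,4|2,4,\quad\ 3|2,4|1,3,5,\quad\ 4|2,3,4,5|2,4,\quad\ 5|4|3.$$

The element $\zeta'=\sum_{i<j}(x_i+x_j)(i\,j)$ is central, because $(x_i+x_j)(x_i-x_j)=0$.

Realise the representation $2$ as $\{u\in k^4:\sum u_i=0\}$. Let $\varepsilon_i$ be the standard basis of $k^4$, and put $\eta_i=4\varepsilon_i-\sum_j\varepsilon_j$. Then $\sum_{j\ne i}(i\,j)u=2u-u_i\eta_i$. So, modulo $\zeta$,
$$\zeta'(1\otimes u)=-\sum_iu_ix_i\otimes\eta_i.$$
These elements span the copy of $2$ in degree one. Taking $u=\varepsilon_i-\varepsilon_j$ and multiplying by $x_j$ gives $-x_ix_j\otimes\eta_i$. These elements span the whole of degree two.

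Modulo $\zeta'$, the second projective thus becomes $2|1,3,4$. Twisting by the sign, the fourth becomes $4|2,3,5$. The bottom copy of $3$ in the third projective gives a cycle killed by the radical on both sides. It is central, and we factor it out.

The graph is now the triangle $2,3,4$ with pendant edges $1$–$2$ and $4$–$5$. The only paths of length two that can be nonzero are
$$1\to2\to3,\qquad3\to2\to1,\qquad5\to4\to3,\qquad3\to4\to5.$$
Lemma 2.1 applies with $(l,u,u',l')=(1,2,4,5)$. So $R(4)$ is finite.

### 6.3. The blocks $B(1,3)$ and $B(2,4)$, with $p\notin\{2,3\}$

Use the notation of Lemma 3.3. After twisting by the sign we may assume $S'=\mathrm{sgn}$. Then $\bar Ae_S=S|\mathrm{std}$ for $w=3$, and $\bar Ae_S=S|3|4$ for $w=4$. In particular $S$ has a single neighbour. We first show that $S$ is a node for every brick.

For $w=3$, the path $\mathrm{std}\to S\to\mathrm{std}$ is killed by the radical of $\bar A$ on both sides. So it is central and kills every brick.

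For $w=4$ we have $S=D^{(5321)}$, and
$$G(65)=f_1^{(2)}G(54)-f_1^{(3)}G(521)=(65)+v[(6311)+(5321)]+O(v^2).$$
So the neighbour $3$ of $S$ is $D^{(65)}$, the arrows between them have degree 1, and $\dim(e_3Ae_3)_2=2$.

The pairs $(\kappa_0,\kappa_1)$ for $(65)$ and $(5321)$ are $(8,12)$ and $(4,0)$. They are linearly independent in $k^2$. By Lemma 3.1, $z^0e_3$ and $z^1e_3$ span $(e_3Ae_3)_2$. Hence $3\to S\to3$ vanishes in $\bar A$.

By duality we may now assume that the arrow into $S$ kills the brick. The brick is then a module over the one-point extension of $A'/\langle e_{S'}\rangle$ by $(\operatorname{rad}\bar P_{S'})^*$. The central elements factored out in §6.2 kill this last module. So they remain central in the one-point extension, and we may factor them out again.

For $w=3$ the result has radical square zero, and its bricks are representations of $A_3$-quivers. For $w=4$, Lemma 2.1 applies with $(l,u,u',l')=(1,2,3,S)$.

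### 6.4. The block $A=B(0,3)$, with $p\ne2$

Put $P=P(5)\oplus P(32)$ and $K=P(41)$. Then $\operatorname{End}K=k[x]/(x^2)$ and $W:=\operatorname{End}P\cong R(2)$.

The algebra $W$ has dimension 8. It is generated by the idempotents $e_1,e_3$ of $P(5),P(32)$ and by two elements of degree 2. These are the central element $\sigma=x_1+x_2$ and the element $\delta=x_1-x_2$, which exchanges the two vertices. They satisfy
$$\sigma\delta=0,\qquad\sigma^2+\delta^2=0.$$

By (H2a), the modules $F_1P(5)$, $F_0K$ and $F_1P(32)$ are indecomposable. They are the projective covers of $1=D^{(6)}$, $2=D^{(51)}$ and $3=D^{(42)}$. Put $e=e_1+e_3$.

Again by (H2a), $e\bar Ae$ is a quotient of $W/(z^0)$, and $e_2\bar Ae_2$ is a quotient of $\operatorname{End}(K)/(z^1)$. We have $\kappa_0(32)=2$, $\kappa_0(5)=6$ and $\kappa_1(41)=3$. Lemma 3.1 therefore gives:

* $e\bar Ae$ is a quotient of $C:=W/(\sigma e_3)$;
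* if $p\ne3$, then $e_j\bar Ae_j=k$ for all $j$.

Comparing characters, with $G(41)=(41)+v(21^3)$, gives $F_0E_1K\cong P$. Hence
$$e_2Ae=\operatorname{Hom}(F_1P,F_0K)\cong\operatorname{Hom}(P,F_0E_1K)\cong W.\tag{4}$$
So $e_2Ae=\beta W$ is free on one generator $\beta$, and dually $eAe_2=W\beta^*$. The graded characters of the three projectives are those of characteristic 0, so $\beta$ and $\beta^*$ have degree 1.

Label the simples of $B(1,3)$ as $1=D^{(7)}$, $2=D^{(52)}$ and $3=S=D^{(421)}$. Here $P(52)=F_0^{(2)}K$, and (H2b) gives
$$B(0,3)/\langle e_2\rangle\cong B(1,3)/\langle e_2\rangle.\tag{5}$$

Now let $p\ne3$. Since $(421)$ occurs in $f_0^{(2)}G(41)$, the module $\bar P_S$ of §6.3 is $3|2$. By (5) there is no edge $1$–$3$ in $B(0,3)$.

By (4), the quiver of $\bar A$ is contained in the double of $1$–$2$–$3$, and its 2-cycles vanish. So $1$ and $3$ are nodes, and the bricks are representations of $A_3$-quivers. Thus $B(0,3)$ is finite.

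## 7. The blocks $B(0,3)$ and $B(1,3)$ in characteristic 3

We keep the notation of §6.4. We describe a brick as a map from a $C$-module to a $k[x]/(x^2)$-module, and then bound its dimension.

### 7.1. Structure of $A=B(1,3)$

By the dual of (H2a), applied to $P(52)=E_0F_0^{(3)}K$, the algebra $e_2Ae_2$ is commutative and $e_2\bar Ae_2$ is a quotient of $k[x]/(x^2)$.

Lemma 3.3 gives $A/\langle e_3\rangle\cong\mathcal D/\langle e_0\rangle$. The labels $1,2$ agree with those of §5.2, because there $\ell_1$ does not commute with the path $1\to2\to1$. By Lemma 3.3 and (3),
$$\bar Ae_3=3|1|2|2.\tag{6}$$

The algebra $e_2\bar Ae_2$ acts faithfully on the submodule $2|2$ of (6). Hence $e_2\bar Ae\bar Ae_2=0$, where $e=e_1+e_3$. It follows that $I=e\bar Ae_2\bar Ae$ is a two-sided ideal.

By (6) and its dual, $I=e_1Ie_1$. If $IM\ne0$, the simple $1$ therefore lies in both the socle and the top of $M$. So $I$ kills every brick.

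### 7.2. Structure of $A=B(0,3)$

By (5) and (6), there are non-split modules $1|3$ and $3|1$. They are bricks, so they are $\bar A$-modules. The non-split module $N^{(6)}=1|1$ is also an $\bar A$-module, since its content sums are $6$ and $9$.

The degree-two part of $C$ acts faithfully on the sum of these three modules, whereas $\beta^*\beta$ kills them. So $\beta^*\beta=0$ in $\bar A$, and $e\bar Ae_2\bar Ae=0$.

The algebra $W$ acts non-semisimply on each of the three modules. Under (5) they account for all arrows of $\overline{B(1,3)}/\langle e_2\rangle$, by (6) and §5.2. So $W$ maps onto that algebra. It kills $\sigma e_3$ by (6), so $\overline{B(1,3)}/\langle e_2\rangle$ is also a quotient of $C$.

### 7.3. Bricks as maps

Let $M$ be a non-simple brick of either block. We have shown that $e\bar Ae_2\bar Ae$ kills $M$. If $e_2\bar AeM\ne0$, then $2$ lies in the socle of $M$. If $e\bar Ae_2M\ne0$, then $2$ lies in the top. By duality we may assume $e\bar Ae_2M=0$.

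Then $M$ is given by the $C$-module $U=eM$, the $k[x]/(x^2)$-module $U'=e_2M$, and a linear map $\beta$ between them. Put $m_1=\dim\ker x$ and $m_2=\operatorname{rank}x$ on $U'$.

The module $\Pi=Ce_1=1|1,3|1$ is projective and injective. The quotient of $C$ by the socle of $\Pi$ has radical square zero, with separated quiver of type $A_4$. So the indecomposable $C$-modules are
$$1,\quad3,\quad X=1|3,\quad X^*,\quad L=1|1,\quad Y=1|1,3,\quad Y^*,\quad Z=1,3|1,3,\quad\Pi.$$
The dimensions of $\operatorname{Hom}(\text{row},\text{column})$ are as follows. The last two rows define vectors $a=(a_1,a_2)$, which we extend additively.

| | $1$ | $3$ | $X$ | $X^*$ | $L$ | $Y$ | $Y^*$ | $Z$ | $\Pi$ |
|---|---|---|---|---|---|---|---|---|---|
| $1$ |1|0|0|1|1|1|1|1|1|
| $3$ |0|1|1|0|0|1|0|1|0|
| $X$ |1|0|1|1|1|1|1|1|1|
| $X^*$ |0|1|1|1|0|1|1|2|1|
| $L$ |1|0|0|1|2|1|2|1|2|
| $Y$ |1|0|1|1|2|2|2|2|2|
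| $Y^*$ |1|1|1|1|1|2|2|2|2|
| $Z$ |1|1|2|1|1|2|2|3|2|
| $\Pi$ |1|0|1|1|2|2|2|2|3|
| $a$ for $B(0,3)$ |(1,0)|(1,0)|(1,1)|(1,1)|(1,1)|(2,1)|(2,1)|(2,2)|(2,2)|
| $a$ for $B(1,3)$ |(1,1)|(0,0)|(1,1)|(1,1)|(2,1)|(2,1)|(2,1)|(2,1)|(3,1)|

**Claim.** *The map $\beta$ lies in a space $H$ of linear maps that is stable under $\operatorname{End}U$ and $\operatorname{End}U'$ and satisfies $\dim H\le a_1(U)m_1+a_2(U)m_2$.*

*Proof for $B(0,3)$.* By (4), $x\beta=\beta\xi$ for some
$$\xi=\lambda_1\sigma e_1+\lambda_3\sigma e_3+\mu\delta e_1+\mu'\delta e_3\in W.$$
On $K$ we have $\ker x=\operatorname{im}x$, and the functor $\operatorname{Hom}(F_1P,F_0-)$ is exact. So $\xi^2=0$, and multiplication by $\xi$ on $W$ has rank 4.

The first condition gives $\lambda_1^2=\lambda_3^2=\mu\mu'$. If these were zero, $\xi$ would be a multiple of one arrow and would have rank at most 2. So all four coefficients are nonzero, and $\xi$ acts nontrivially on $X$, $X^*$ and $L$.

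The modules $Y,Y^*$ have a subquotient of this kind, and $Z,\Pi$ are filtered by two of them. Thus $\xi$ has rank $\lfloor d/2\rfloor$ on every indecomposable of dimension $d$. Take $H=\{f:U\to U'\mid xf=f\xi\}$.

*Proof for $B(1,3)$.* Here $\beta:e_1U\to U'$ is the action of the single arrow $1\to2$. Let $\Gamma$ be the quotient of $\bar A$ by the ideal generated by $e\bar Ae_2$.

Consider $\mathcal D$ modulo $e_0$ and the arrow $2\to1$. Its degree-one part has basis $\ell_1,\ell_2,\beta\ell_1,\ell_2\beta$, so it contains no nonzero central element. Hence $\zeta$ vanishes there, and so does the degree-two part.

Therefore $x\beta\sigma\in e_2\Gamma e_3\Gamma e_1$. By (6) and $\delta^2=-\sigma^2$, this space is spanned by $\beta\sigma^2$ and $x\beta\sigma^2$. Multiplying on the right by $\sigma$ gives $x\beta\sigma^2=0$. So $x\beta\sigma=\gamma\beta\sigma^2$ for some $\gamma\in k$.

Take $H=\{f:e_1U\to U'\mid xf\sigma=\gamma f\sigma^2\}$. For indecomposable $U\ne3$, the space $e_1U$ has a basis $g,\sigma g,\dots,\sigma^{j-1}g$. Choose the values of $f$ in reverse order. Each $f(\sigma^rg)$ with $r\ge1$ is determined up to $\ker x$, and $f(g)$ is arbitrary. Hence $\dim H\le jm_1+m_2$. ∎

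### 7.4. Bounding the dimension

The algebra $\operatorname{End}M$ is the kernel of the map
$$\operatorname{End}U\oplus\operatorname{End}U'\to H,\qquad(f,g)\mapsto g\beta-\beta f.$$
Also $\dim\operatorname{End}U'=m_1^2+m_2^2$. Put $m=(m_1,m_2)$ and $\Psi(U)=\dim\operatorname{End}U-\frac14|a(U)|^2$. The Claim gives
$$1=\dim\operatorname{End}M\ \ge\ \Psi(U)+\left|m-\tfrac12a(U)\right|^2.\tag{7}$$

Now $\Psi$ is a quadratic form in the multiplicities $n_1,n_3,n_X,\dots\ge0$ of the nine indecomposables. Its coefficients are read from the table.

* For $B(0,3)$ the diagonal coefficients are $\frac34,\frac34,\frac12,\frac12,\frac32,\frac34,\frac34,1,1$. The only negative cross terms are $-n_3(\frac12n_1+\frac12n_L+n_\Pi)$.
* For $B(1,3)$ they are $\frac12,1,\frac12,\frac12,\frac34,\frac34,\frac34,\frac74,\frac12$. The only negative cross terms are $-\frac12n_L(n_X+n_{X^*}+n_Z)$.

Discard the positive cross terms and complete squares. The remaining forms are positive definite, since
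$$\tfrac34>\tfrac1{12}+\tfrac1{24}+\tfrac14\qquad\text{and}\qquad\tfrac34>\tfrac18+\tfrac18+\tfrac1{28}.$$
So (7) bounds $\dim U$, and then $\dim U'$. By (B3) both blocks are finite. This completes the proof of the theorem. ∎

## References

* [Ad] T. Adachi, Characterizing τ-tilting finite algebras with radical square zero, *Proc. AMS* 144 (2016).
* [AIR] T. Adachi, O. Iyama, I. Reiten, τ-tilting theory, *Compos. Math.* 150 (2014).
* [Ai] T. Aihara, Examples of tilting-discrete symmetric algebras, arXiv:2511.06695.
* [ALS] S. Ariki, S. Lyle, L. Speyer, Schurian-finiteness of blocks of type A Hecke algebras, *J. London Math. Soc.* (2023), arXiv:2112.11148.
* [BK1] J. Brundan, A. Kleshchev, Blocks of cyclotomic Hecke algebras and Khovanov–Lauda algebras, *Invent. Math.* 178 (2009).
* [BK2] J. Brundan, A. Kleshchev, Graded decomposition numbers for cyclotomic Hecke algebras, *Adv. Math.* 222 (2009).
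* [CMT] J. Chuang, H. Miyachi, K. M. Tan, Row and column removal in the q-deformed Fock space, *J. Algebra* 254 (2002).
* [CR] J. Chuang, R. Rouquier, Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification, *Ann. of Math.* 167 (2008).
* [DIJ] L. Demonet, O. Iyama, G. Jasso, τ-tilting finite algebras, bricks and g-vectors, arXiv:1503.00285.
* [Ei] F. Eisele, Bijections of silting complexes and derived Picard groups, arXiv:2101.06258.
* [EJR] F. Eisele, G. Janssens, T. Raedschelders, A reduction theorem for τ-rigid modules, *Math. Z.* 290 (2018).
* [EN] K. Erdmann, D. Nakano, Representation type of Hecke algebras of type A, *Trans. AMS* 354 (2002).
* [EK1] A. Evseev, A. Kleshchev, Turner doubles and generalized Schur algebras, arXiv:1603.03840.
* [EK2] A. Evseev, A. Kleshchev, Blocks of symmetric groups, semicuspidal KLR algebras and zigzag Schur–Weyl duality, *Ann. of Math.* 188 (2018).
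* [FFSS] V. Franjou, E. Friedlander, A. Scorichenko, A. Suslin, General linear and functor cohomology over finite fields, *Ann. of Math.* 150 (1999).
* [HKN] D. Hemmer, J. Kujawa, D. Nakano, Representation type of Schur superalgebras, arXiv:math/0411390.
* [HK] N. Hiramae, Y. Kozakai, τ-Tilting finiteness of group algebras of semidirect products of abelian p-groups and abelian p′-groups, arXiv:2405.10021.
* [HM] J. Hu, A. Mathas, Graded cellular bases for the cyclotomic Khovanov–Lauda–Rouquier algebras of type A, *Adv. Math.* 225 (2010).
* [JM] G. James, A. Mathas, A q-analogue of the Jantzen–Schaper theorem, *Proc. London Math. Soc.* 74 (1997).
* [LLT] A. Lascoux, B. Leclerc, J.-Y. Thibon, Hecke algebras at roots of unity and crystal bases of quantum affine algebras, *Comm. Math. Phys.* 181 (1996).
* [LM] B. Leclerc, H. Miyachi, Some closed formulas for canonical bases of Fock spaces, *Represent. Theory* 6 (2002).
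* [ST] S. Schroll, H. Treffinger, A τ-tilting approach to the first Brauer–Thrall conjecture, arXiv:2004.14221.
* [Sp] L. Speyer, Wild blocks of type A Hecke algebras are strictly wild, arXiv:2408.16477.
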